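\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tW}{\widetilde W}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of Large Time Existence\\ for Thin Vibrating Plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abels, Mora, and M\"uller proved that the equations of nonlinear elastodynamics for a plate of thickness $h$ have strong solutions up to times of order $1/h$ if the data are small in the von K\'arm\'an scaling. We give a short proof. After a rescaling of the energy density, the solution is obtained on the whole time interval as a fixed point of a map that solves one linear wave equation in the energy space and one elliptic problem with constant coefficients. No local existence theory for quasilinear systems is needed.
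\end{abstract}

\noindent{\bf Key words:} Nonlinear elastodynamics, thin plates, von K\'arm\'an scaling, Korn's inequality

\noindent{\bf AMS-Classification:} Primary: 74B20, Secondary: 35L20, 35L70, 74K20

\section{Introduction}

This article concerns the vibrations of an elastic plate of thickness $h$ in $\R^d$, $d=2,3$, which is periodic in the tangential directions and has traction-free faces. If the normal variable is stretched by $1/h$ and the physical time is multiplied by $h$, the displacement solves
\begin{equation}\label{eq:intro}
\partial_t^2u-\frac1{h^2}\Div_h DW(I+\nabla_hu)=h^{1+\theta}f,
\qquad \nabla_h=\Big(\nabla_{x'},\frac1h\partial_{x_d}\Big),
\end{equation}
on a fixed domain. In the hierarchy of Friesecke, James, and M\"uller~\cite{FJM}, the value $\theta=0$ corresponds to the von K\'arm\'an theory and $\theta>0$ to the linear plate theory.

Abels, Mora, and M\"uller~\cite[Theorem~3.1]{AMM} showed that for well-prepared data \eqref{eq:intro} has a strong solution on a time interval independent of $h$. The limit $h\to0$ is identified in \cite{AMM2}, and the stationary problem had been treated by Monneau~\cite{Mon}. The proof in \cite{AMM} starts from the local existence theorem and blow-up criterion of Koch~\cite{Koch}, which have to be adapted to the geometry and to the regularity of $f$. The solution is then continued by means of energy estimates for its mixed temporal and tangential derivatives, with the powers of $h$ tracked through every commutator. Abels and Ameismeier~\cite{AA} follow the same route for rods. Our purpose is to give a direct proof. Apart from standard facts on Sobolev spaces, it uses only Korn's inequality on a fixed cylinder, Schauder's fixed point theorem, and Lions' theorem on weak solutions of linear wave equations.

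The proof rests on two observations. The first is that the powers of $h$ can be removed at the outset. In terms of
\[
v=\frac uh,\qquad \Gamma v=\frac1h\sym\nabla_hv+\skw\nabla_hv,\qquad g=h^\theta f,
\]
the equation and its boundary condition become
\begin{equation}\label{eq:v}
\partial_t^2v+\Gamma^*\sigma(\Gamma v)=g,
\end{equation}
where, by frame invariance, all derivatives of $\sigma$ are bounded near $0$ uniformly in $h$. Thus \eqref{eq:v} is an ordinary small data problem.

The second observation is that one energy estimate, for $w=\partial_t^3v$, is enough. Given $v$, we solve the equation obtained from \eqref{eq:v} by three differentiations in time, which is linear in $w$. We then replace $\partial_t^2v$ in \eqref{eq:v} by a primitive of $w$ and compute a new $v$ from the operator of linear elastostatics. This map loses no derivatives and preserves a small ball of functions on all of $[0,T]$. Its fixed point is the solution. So we need neither a continuation argument, nor tangential energy estimates, nor any higher regularity theory for hyperbolic equations.

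Several ingredients come from earlier work. From \cite{AMM} we take the weight $1/h$ on the symmetric part, the representation \eqref{eq:polar}, the space $Z_2$ with its product estimates, and the way normal derivatives are recovered from the equation. Estimating the highest time derivative and using ellipticity for the rest is the method of Dafermos and Hrusa~\cite{DH}. The use of a coupled hyperbolic--elliptic system for nonlinear Neumann conditions goes back to Shibata and Nakamura~\cite{SN} and Shibata and Kikuchi~\cite{SK}. Korn's inequality in thin domains is due to Kohn and Vogelius~\cite{KV}, and our proof of it is a linear version of the smoothing argument in \cite{FJM}. No result of these papers is used without proof.

Section~\ref{sec:prelim} contains the rescaling and the basic inequalities. The theorem is stated in Section~\ref{sec:main}, the two linear problems are solved in Section~\ref{sec:lin}, and the fixed point is constructed in Section~\ref{sec:proof}. As in \cite{AMM}, $W$ is only given on a ball around $I$, and we understand this ball to be small, independently of $h$. The appendix, which is not needed for the proof, shows that without this convention the statement would be false.

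\section{Notation and Preliminaries}\label{sec:prelim}

Let $d\in\{2,3\}$, $0<h\le1$, $\T=(\R/2L\mathbb Z)^{d-1}$, and $\Omega=\T\times(-\frac12,\frac12)$, so that periodicity is built into all function spaces. We write $x=(x',x_d)$, $\nabla'=\nabla_{x'}$, $z=(t,x')$, $\dot v=\partial_tv$, and $\eps_h(v)=\sym\nabla_hv$. The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The space $H^{k,0}$ consists of the functions whose tangential derivatives up to order $k$ lie in $L^2(\Omega)$, and
\[
Z_0=L^2(\Omega),\qquad Z_1=H^1(\Omega),\qquad Z_2=\{X\in Z_1:\nabla'X\in Z_1\}.
\]
We use the same symbols for vector and tensor fields.

The density $W$ is smooth near $I$ and satisfies $W(OF)=W(F)$ for $O\in SO(d)$. Moreover, $DW(I)=0$, and $Q:=D^2W(I)$ is positive definite on symmetric matrices. We put $\tW(G)=W(I+G)$. Constants $c,C>0$ may depend on $W$, $L$, and, in Section~\ref{sec:long}, on $T$, but never on $h$.

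Let $SX=h\sym X+\skw X$ for $X\in\R^{d\times d}$. The map $S$ is self-adjoint, and $S$ and $hS^{-1}$ have norm at most $1$. We define
\[
\Gamma v=S^{-1}\nabla_hv,\qquad W_h(X)=h^{-4}\,\tW(hSX),\qquad \sigma=DW_h,
\]
and denote by $\Gamma^*F$ the functional $\varphi\mapsto(F,\Gamma\varphi)$. Then $\sym\Gamma v=\frac1h\eps_h(v)$ and
\begin{equation}\label{eq:weak}
(\sigma(\Gamma v),\Gamma\varphi)=h^{-3}\big(D\tW(h\nabla_hv),\nabla_h\varphi\big).
\end{equation}

\begin{lemma}\label{lem:W}
We have $\sigma(0)=0$ and $D\sigma(0)=h^{-2}SQS=Q$. There is some $r_0\in(0,\frac14)$ such that $|D^k\sigma(X)|\le C_k$ for all $k\ge0$ and $|X|\le r_0$, and
\begin{equation}\label{eq:pointwise}
D^2\tW(G)[Y,Y]\ge c|\sym Y|^2-C\big(|\sym G|+|G|^2\big)|Y|^2\qquad\text{for }|G|\le r_0.
\end{equation}
\end{lemma}
\begin{proof}
For small symmetric $E$ let $\hW(E)=W(\sqrt{I+2E})$. Then $D\hW(0)=0$ and $D^2\hW(0)=Q$ on symmetric matrices. Choose $r_0$ such that $\hW$ is smooth and uniformly convex for $|E|\le2r_0$. By polar decomposition,
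\begin{equation}\label{eq:polar}
\tW(G)=\hW(E),\qquad E=\sym G+\tfrac12G^TG.
\end{equation}
Hence, with $Y'=\sym(Y+G^TY)$,
\[
D^2\tW(G)[Y,Y]=D^2\hW(E)[Y',Y']+D\hW(E):Y^TY.
\]
This gives \eqref{eq:pointwise}. It also shows that $Q[Y,Y]$ depends only on $\sym Y$, so that $h^{-2}SQS=Q$. Finally, by \eqref{eq:polar},
\[
W_h(X)=h^{-4}\,\hW(h^2P),\qquad P=\sym X+\tfrac12(SX)^TSX.
\]
Here $P$ is a polynomial in $X$ with bounded coefficients. The $k$-th derivative of $h^{-4}\hW(h^2P)$ with respect to $P$ is $h^{2k-4}D^k\hW(h^2P)$. It is bounded for $k\ge2$, and also for $k=1$ because $D\hW(0)=0$.
\end{proof}

\begin{lemma}\label{lem:prod}
We have $Z_2\hookrightarrow L^\infty(\Omega)$ and
\begin{align}
\|XY\|&\le C\|X\|_{Z_1}\|Y\|_{H^{1,0}},\label{eq:prod1}\\
\|XY\|_{Z_k}&\le C\|X\|_{Z_2}\|Y\|_{Z_k},\qquad k=0,1,2.\label{eq:prod2}
\end{align}
If $X,Y$ have $Z_2$-norm at most $1$ and take values in a closed ball on which $\Phi$ is smooth, then
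\begin{equation}\label{eq:comp}
\|\Phi(X)\|_{Z_2}\le C\|\Phi\|_{C^2},\qquad
\|\Phi(X)-\Phi(Y)\|_{Z_2}\le C\|\Phi\|_{C^3}\|X-Y\|_{Z_2}.
\end{equation}
\end{lemma}
\begin{proof}
The trace theorem and $H^{1/2}(\T)\hookrightarrow L^4(\T)$ give $\|X(\cdot,x_d)\|_{L^4(\T)}\le C\|X\|_{Z_1}$ for every $x_d$. Now \eqref{eq:prod1} follows from H\"older's inequality on each slice, and $Z_2\hookrightarrow L^\infty$ follows from $W^1_4(\T)\hookrightarrow L^\infty(\T)$. This proves \eqref{eq:prod2} for $k=0$. For $k=1$ apply \eqref{eq:prod1} to $Y\nabla X$. For $k=2$ apply the case $k=1$ to $X\nabla'Y$ and $Y\nabla'X$. The first bound in \eqref{eq:comp} follows from \eqref{eq:prod1} and
\[
\nabla\nabla'\Phi(X)=D\Phi(X)\nabla\nabla'X+D^2\Phi(X)[\nabla'X,\nabla X].
\]
For the second, write $\Phi(X)-\Phi(Y)=\int_0^1D\Phi(Y+s(X-Y))(X-Y)\,ds$.
\end{proof}

The next lemma is Korn's inequality for the plate, in a slightly refined form. We will use that $|\sym(\xi\otimes e_d)|^2\ge\frac12|\xi|^2$ for $\xi\in\R^d$.

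\begin{lemma}\label{lem:Korn}
For $\varphi\in H^1(\Omega)^d$ one can write $\nabla_h\varphi=G_1+G_2$ with
\[
\|G_1\|_{H^{1,0}}+\tfrac1h\|G_2\|\le C\|\sym\Gamma\varphi\|.
\]
In particular, $\|\Gamma\varphi\|\le C\|\sym\Gamma\varphi\|$.
\end{lemma}
\begin{proof}
Let $G=\nabla_h\varphi$, extended periodically, and let $y'\in\R^{d-1}$. Apply Korn's inequality on $B_2(0)\times(-\frac12,\frac12)$ to $x\mapsto\varphi(y'+hx',x_d)$. It shows that in $L^2(B_{2h}(y')\times(-\frac12,\frac12))$ the distance of $G$ from some constant matrix is at most $C$ times the norm of $\sym G$. Hence, for tangential shifts $|s|\le h$,
\[
\int_{B_h(y')\times(-\frac12,\frac12)}|G(\cdot-s)-G|^2\,dx\le C\int_{B_{2h}(y')\times(-\frac12,\frac12)}|\sym G|^2\,dx.
\]
Integration over $y'\in\T$ yields $\|G(\cdot-s)-G\|\le C\|\sym G\|$. Let $G_1=\eta_h*G$, where $\eta_h$ is a standard mollifier in $x'$ at scale $h$, and let $G_2=G-G_1$. Since $\int\eta_h=1$, $\int\nabla'\eta_h=0$, and $\int|\nabla'\eta_h|\le C/h$, we obtain
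\[
\|G_2\|+h\|\nabla'G_1\|\le C\|\sym G\|=Ch\|\sym\Gamma\varphi\|.
\]
For each $x_d$, the mean of $G_1$ over $\T$ equals that of $G$. By periodicity it has the form $\xi\otimes e_d$, so it is controlled by the mean of $\sym G$. Poincar\'e's inequality on $\T$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:coercive}
There is some $r\in(0,r_0]$, independent of $h$, with the following properties. For every $X$ in the convex set
\[
\U=\{X\in Z_1:\|X\|_{Z_1}\le r,\ |hSX|\le r\text{ a.e.}\}
\]
we have
\begin{equation}\label{eq:coercive}
(D\sigma(X)\Gamma\varphi,\Gamma\varphi)\ge c\|\Gamma\varphi\|^2\qquad\text{for all }\varphi\in H^1(\Omega)^d.
\end{equation}
Moreover, $J(G)\colon\xi\mapsto\big(D^2\tW(G)(\xi\otimes e_d)\big)e_d$ is positive definite for $|G|\le r$.
\end{corollary}
\begin{proof}
By \eqref{eq:pointwise} with $G=hSX$, the left-hand side of \eqref{eq:coercive} is at least
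\[
c\|\sym\Gamma\varphi\|^2-C\int_\Omega m\,|\nabla_h\varphi|^2\,dx,\qquad m=h^{-2}\big(|\sym G|+|G|^2\big).
\]
We have both $m\le|X|+|X|^2$ and $m\le2rh^{-2}$. By \eqref{eq:prod1} and Lemma~\ref{lem:Korn}, the integral is therefore at most
\[
2\int_\Omega(|X|+|X|^2)|G_1|^2\,dx+4rh^{-2}\|G_2\|^2\le Cr\|\sym\Gamma\varphi\|^2.
\]
This gives \eqref{eq:coercive} for small $r$. The last claim follows from \eqref{eq:pointwise} with $Y=\xi\otimes e_d$.
\end{proof}

\section{Long-Time Existence}\label{sec:long}
\subsection{Main Result}\label{sec:main}

From now on $r$ is as in Corollary~\ref{cor:coercive}. The problem to be solved is
\begin{equation}\label{eq:problem}
\begin{aligned}
\partial_t^2u_h-h^{-2}\Div_hD\tW(\nabla_hu_h)&=h^{1+\theta}f_h&&\text{in }\Omega\times[0,T],\\
D\tW(\nabla_hu_h)e_d&=0&&\text{for }x_d=\pm\tfrac12,\\
(u_h,\partial_tu_h)&=(u_{0,h},u_{1,h})&&\text{for }t=0.
\end{aligned}
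\end{equation}
The equation prescribes the higher time derivatives at $t=0$ recursively:
\[
u_{k+2,h}=h^{1+\theta}\partial_t^kf_h(0)+h^{-2}\Div_h\Sigma_k,\qquad k=0,1,2,
\]
where $\Sigma_0=D\tW(\nabla_hu_{0,h})$, $\Sigma_1=D^2\tW(\nabla_hu_{0,h})\nabla_hu_{1,h}$, and
\[
\Sigma_2=D^2\tW(\nabla_hu_{0,h})\nabla_hu_{2,h}+D^3\tW(\nabla_hu_{0,h})[\nabla_hu_{1,h},\nabla_hu_{1,h}].
\]

\begin{theorem}[Abels, Mora, M\"uller]\label{thm:main}
Let $\theta\ge0$ and $M,T\in(0,\infty)$. For $0<h\le1$ consider data $f_h\in W^3_1(0,T;L^2)\cap W^1_1(0,T;H^2)$, $u_{0,h}\in H^4(\Omega)^d$ with $|\nabla_hu_{0,h}|\le r$, and $u_{1,h}\in H^3(\Omega)^d$. Assume that $\Sigma_ke_d=0$ for $x_d=\pm\frac12$, $k=0,1,2$, and that
\begin{gather}
\big\|\tfrac1h\eps_h(u_{0,h})\big\|_{H^1}+\max_{k=0,1,2}\big\|\big(\tfrac1h\eps_h(u_{k+1,h}),u_{k+2,h}\big)\big\|_{H^{2-k,0}}\le Mh^{1+\theta},\label{eq:hyp1}\\
\max_{|\gamma|\le2}\Big(\|\partial_z^\gamma f_h(0)\|+\|\partial_z^\gamma f_h\|_{W^1_1(0,T;L^2)}\Big)\le M.\label{eq:hyp2}
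\end{gather}
There are $\delta_0,C>0$, depending only on $W,L,T$, such that, whenever $Mh^\theta\le\delta_0$, problem \eqref{eq:problem} has exactly one solution $u_h\in C^4([0,T];L^2)\cap C([0,T];H^4)$, and
\begin{equation}\label{eq:bound}
\max_{|\gamma|\le2}\big\|\big(\partial_t^2\partial_z^\gamma u_h,\nabla_{x,t}\partial_z^\gamma\tfrac1h\eps_h(u_h)\big)\big\|_{C([0,T];L^2)}\le CMh^{1+\theta}.
\end{equation}
For $\theta>0$ this covers every $M$ and all $h\le h_0:=\min\{1,(\delta_0/M)^{1/\theta}\}$. For $\theta=0$ it covers $M\le\delta_0$ and all $h\le1$.
\end{theorem}

\begin{remark}
In \cite{AMM} the density is defined on a ball $B_r(I)$ of unspecified radius, so the bound $|\nabla_hu_{0,h}|\le r$ is implicit there. The proof in \cite{AMM} works with the stronger bound $|\nabla_hu_{0,h}|\le\eps h$ for a small $\eps$; see Remark~3.3 and the appendix of that paper. For $d=3$ the radius cannot be arbitrary, as shown in Appendix~\ref{app}.
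\end{remark}

\subsection{Estimates for the Linear Problems}\label{sec:lin}

Let $L^2_0$ be the space of fields in $L^2(\Omega)^d$ with mean zero, and let
\[
V_k=\{v\in H^1\cap L^2_0:\Gamma v\in Z_k\},\qquad\|v\|_{V_k}=\|\Gamma v\|_{Z_k},\qquad k=0,1,2.
\]
Then $\|\nabla v\|_{Z_k}\le\|\nabla_hv\|_{Z_k}\le\|v\|_{V_k}$. By Poincar\'e's inequality, the dense embeddings $V_0\hookrightarrow L^2_0\hookrightarrow V_0'$ are bounded uniformly in $h$. For a bounded field $b$ of linear maps of $\R^{d\times d}$ we write $\A_bv=\Gamma^*(b\,\Gamma v)$.

\begin{lemma}\label{lem:elliptic}
There is some $\kappa>0$, independent of $h$, such that $\A_b\colon V_0\to V_0'$ is invertible if $\|b-Q\|_{Z_2}\le\kappa$, with
\begin{alignat*}{2}
\|\A_b^{-1}\Gamma^*F\|_{V_k}&\le C\|F\|_{Z_k},&\qquad&k=0,1,2,\\
\|\A_b^{-1}f\|_{V_k}&\le C\|f\|_{H^{k-1,0}},&&k=1,2,\quad f\in L^2_0.
\end{alignat*}
These solution operators depend continuously on $b\in Z_2$ in operator norm.
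\end{lemma}
\begin{proof}
First let $b=Q$. Invertibility and the case $k=0$ follow from \eqref{eq:coercive} with $X=0$ and the Lax--Milgram lemma. Let $\A_Qv=f+\Gamma^*F$ and $K=\|f\|+\|F\|_{Z_1}$. The operator $\A_Q$ commutes with tangential translations, and $\|\partial_jf\|_{V_0'}\le\|f\|$ for $j<d$. So difference quotients give $\|\Gamma v\|_{H^{1,0}}\le CK$. Since $Q=h^{-2}SQS$, we have
\[
\Div_h(Q\nabla_hv)=h^2\Div_h(S^{-1}F)-h^2f
\]
in the sense of distributions. The right-hand side has norm at most $CK$. The left-hand side equals $J(0)h^{-2}\partial_d^2v$ plus a fixed linear combination of entries of $\nabla'\nabla_hv$. Hence $\|\nabla_h^2v\|\le CK$. Because $\partial_d\Gamma v=hS^{-1}(\frac1h\partial_d\nabla_hv)$, this proves the case $k=1$. The case $k=2$ follows by applying it to $\nabla'v$.

In general $\A_b=\A_Q(\mathrm{Id}+\A_Q^{-1}\A_{b-Q})$. By \eqref{eq:prod2} and the first part, $\A_Q^{-1}\A_{b-Q}$ has norm at most $C\|b-Q\|_{Z_2}$ on each $V_k$. A Neumann series finishes the proof.
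\end{proof}

The second linear problem is
\begin{equation}\label{eq:wave}
\ddot w+\Gamma^*(b\,\Gamma w+F)=f,\qquad w(0)=w_0,\quad\dot w(0)=w_1.
\end{equation}
A solution is a function $w\in L^2(0,T;V_0)\cap H^1(0,T;L^2_0)$ with $w(0)=w_0$ and
\[
\int_0^T\big[(b\,\Gamma w+F,\Gamma\varphi)-(\dot w,\dot\varphi)-(f,\varphi)\big]\,dt=(w_1,\varphi(0))
\]
for all $\varphi\in C^1([0,T];V_0)$ vanishing at $t=T$.

\begin{lemma}\label{lem:wave}
Let $b\in C^1([0,T];L^2)$ be symmetric, with $|b|+|\dot b|\le C$ and $(b(t)\Gamma\varphi,\Gamma\varphi)\ge c\|\Gamma\varphi\|^2$ for $\varphi\in V_0$. For $w_0\in V_0$, $w_1\in L^2_0$, $f\in L^1(0,T;L^2_0)$, and $F\in W^1_1(0,T;L^2)$, problem \eqref{eq:wave} has a unique solution. It belongs to $C([0,T];V_0)\cap C^1([0,T];L^2_0)$, and
\[
\sup_{[0,T]}\big(\|\dot w\|+\|\Gamma w\|\big)\le C\big(\|w_1\|+\|\Gamma w_0\|+\|f\|_{L^1(0,T;L^2)}+\|F\|_{W^1_1(0,T;L^2)}\big).
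\]
\end{lemma}
\begin{proof}
The forms $(b(t)\Gamma\varphi,\Gamma\psi)$ on $V_0$ are bounded, symmetric, coercive, and $C^1$ in $t$ for fixed $\varphi,\psi$. For such forms and $\ell\in L^2(0,T;L^2_0)$, Lions' theorem \cite[Chapter~3, Theorems~8.1, 8.2 and Lemma~8.3]{LM} states that $\ddot w+\A_bw=\ell$ has a unique solution with the given initial values, that this solution has the asserted continuity, and that
\[
\Big[\|\dot w\|^2+(b\,\Gamma w,\Gamma w)\Big]_0^t=\int_0^t\big[(\dot b\,\Gamma w,\Gamma w)+2(\ell,\dot w)\big]\,ds.
\]
This gives uniqueness. Now take $\ell=f+q$ with $f,q\in C^1([0,T];L^2_0)$ and integrate $(q,\dot w)$ by parts in time. Then $m(t)=\sup_{[0,t]}(\|\dot w\|+\|\Gamma w\|)$ satisfies
\[
m(t)^2\le Cm(0)^2+C\int_0^tm^2\,ds+Cm(t)\big(\|f\|_{L^1(0,T;L^2)}+\|q\|_{W^1_1(0,T;V_0')}\big).
\]
By Young's and Gronwall's inequalities, $m(T)$ is bounded by $C$ times the sum of $m(0)$ and these two norms. By density, existence, continuity, and the estimate extend to $f\in L^1(0,T;L^2_0)$ and $q=-\Gamma^*F\in W^1_1(0,T;V_0')$.
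\end{proof}

\subsection{The Fixed Point and Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent{\bf Step 1: The rescaled data.}
Put $v=u_h/h$, $v_k=u_{k,h}/h$, $g=h^\theta f_h$, and $\delta=Mh^\theta$. By \eqref{eq:weak}, the first two lines of \eqref{eq:problem} are equivalent to \eqref{eq:v}, tested with $H^1(\Omega)^d$. In the same way, with $b_0=D\sigma(\Gamma v_0)$, the conditions $\Sigma_ke_d=0$ give
\begin{equation}\label{eq:compat}
\begin{gathered}
\Gamma^*\sigma(\Gamma v_0)=g(0)-v_2,\qquad\A_{b_0}v_1=\dot g(0)-v_3,\\
\A_{b_0}v_2+\Gamma^*D^2\sigma(\Gamma v_0)[\Gamma v_1,\Gamma v_1]=\ddot g(0)-v_4.
\end{gathered}
\end{equation}
Second derivatives of a vector field are linear combinations of first derivatives of its symmetric gradient. Hence $|\nabla\nabla_hv_0|\le C|\nabla_h\eps_h(v_0)|\le C|\nabla\sym\Gamma v_0|$. Also $v_3\in H^1$, since $v_3\in H^{1,0}$ and $\eps_h(v_3)\in L^2$. So \eqref{eq:hyp1}, \eqref{eq:hyp2}, and Lemma~\ref{lem:Korn} imply
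\begin{equation}\label{eq:data}
\begin{gathered}
\|\Gamma v_0\|_{Z_1}+\|v_2\|_{H^{1,0}}+\|\Gamma v_3\|+\|v_4\|\le C\delta,\\
\max_{|\gamma|\le2}\|\partial_z^\gamma g\|_{C([0,T];L^2)}+\|\partial_t^3g\|_{L^1(0,T;L^2)}\le C\delta.
\end{gathered}
\end{equation}
Since $hS\Gamma v_0=\nabla_hu_{0,h}$, we have $\Gamma v_0\in\U$ for small $\delta$.

The mean value $\mu(t)$ of a solution decouples: $\ddot\mu$ is the mean of $g$. Thus $\mu\in C^4([0,T])$ is determined by the data, and $|\partial_t^k\mu|\le C\delta$ for $k=2,3,4$, as required in \eqref{eq:bound}. Subtracting the means from $g,v_0,\dots,v_4$ preserves \eqref{eq:compat} and \eqref{eq:data}. We may therefore assume that all these means vanish and solve \eqref{eq:v} in $V_0'$.

\medskip\noindent{\bf Step 2: A self-map.}
Let
\[
\|X\|_{\mathcal Z}=\operatorname*{ess\,sup}_{0<t<T}\big(\|X\|_{Z_2}+\|\dot X\|_{Z_2}+\|\ddot X\|_{Z_1}+\|\partial_t^3X\|_{Z_0}\big)
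\]
and
\[
\K=\{v\in C^2([0,T];V_0):\|\Gamma v\|_{\mathcal Z}\le\rho\},\qquad0<\rho\le\rho_0.
\]
By Lemmas~\ref{lem:W} and~\ref{lem:prod} we can fix $\rho_0\le\frac12$, independently of $h$, such that $\|X\|_{Z_2}\le2\rho_0$ implies $|X|\le r$, $X\in\U$, and $\|D\sigma(X)-Q\|_{Z_2}\le\kappa$. For $v\in\K$ we set
\begin{gather*}
X=\Gamma v,\qquad b=D\sigma(X),\qquad N=\sigma(X)-QX,\\
R=3D^2\sigma(X)[\dot X,\ddot X]+D^3\sigma(X)[\dot X,\dot X,\dot X],
\end{gather*}
so that $\partial_t^3\sigma(X)=b\,\partial_t^3X+R$. We claim that
\begin{equation}\label{eq:quadratic}
\|N\|_{\mathcal Z}+\|R\|_{W^1_\infty(0,T;L^2)}\le C\rho^2.
\end{equation}
Indeed, $N=\int_0^1(D\sigma(sX)-Q)X\,ds$, and the chain rule in $t$ gives, for almost every $x$,
\begin{gather*}
\dot N=(b-Q)\dot X,\quad\ddot N=(b-Q)\ddot X+D^2\sigma[\dot X,\dot X],\quad\partial_t^3N=(b-Q)\partial_t^3X+R,\\
\dot R=3D^2\sigma[\dot X,\partial_t^3X]+3D^2\sigma[\ddot X,\ddot X]+6D^3\sigma[\dot X,\dot X,\ddot X]+D^4\sigma[\dot X,\dot X,\dot X,\dot X].
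\end{gather*}
By \eqref{eq:comp}, $\|D\sigma(sX)-Q\|_{Z_2}\le C\rho$ and $\|D^k\sigma(X)\|_{Z_2}\le C$. Now \eqref{eq:prod1} bounds the term with two factors $\ddot X$, and \eqref{eq:prod2} bounds all the others.

In view of \eqref{eq:coercive}, Lemma~\ref{lem:wave} applies to $b$. Let $w$ solve
\begin{equation}\label{eq:w}
\ddot w+\Gamma^*(b\,\Gamma w+R)=\partial_t^3g,\qquad w(0)=v_3,\quad\dot w(0)=v_4,
\end{equation}
and define
\begin{equation}\label{eq:map}
a(t)=g(t)-v_2-\int_0^tw\,ds,\qquad\Psi(v)=\A_Q^{-1}(a-\Gamma^*N).
\end{equation}
By Lemma~\ref{lem:wave}, \eqref{eq:data}, and \eqref{eq:quadratic},
\begin{equation}\label{eq:west}
\sup_{[0,T]}\big(\|\dot w\|+\|\Gamma w\|\big)\le C(\delta+\rho^2).
\end{equation}
The same bound therefore holds for $a$ and $\dot a=\dot g-w$ in $H^{1,0}$, and for $\ddot a=\ddot g-\dot w$ and $b\,\Gamma w+R$ in $L^2$. Moreover, \eqref{eq:w} says that
\begin{equation}\label{eq:a3}
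\partial_t^3a=\Gamma^*(b\,\Gamma w+R).
\end{equation}
Since $\A_Q^{-1}$ commutes with $\partial_t$, Lemma~\ref{lem:elliptic} and \eqref{eq:quadratic} yield
\[
\|\Gamma\Psi(v)\|_{\mathcal Z}\le C_*(\delta+\rho^2),
\]
with $C_*$ independent of $h$, $\delta$, and $\rho$. Choose $\rho=2C_*\delta$. If $\delta_0$ is small, then $\rho\le\rho_0$ and $2C_*\rho\le1$, and so $\Psi(\K)\subset\K$.

\medskip\noindent{\bf Step 3: Existence of a fixed point.}
The set $\K$ is convex. It is closed in $C^2([0,T];V_0)$ by weak lower semicontinuity of the norms, and compact by the theorems of Rellich and Arzel\`a--Ascoli. Let $v^n\to v$ in $\K$. Then $X^n,\dot X^n,\ddot X^n$ converge in $L^2(\Omega\times(0,T))$, and $X^n,\dot X^n$ are uniformly bounded. Hence $N^n\to N$, $R^n\to R$, and $b^n\Gamma\varphi\to b\,\Gamma\varphi$ in $L^2(\Omega\times(0,T))$ for every test function $\varphi$. By \eqref{eq:west}, $(w^n)$ is bounded in $L^2(0,T;V_0)\cap H^1(0,T;L^2_0)$. Each weak limit point solves \eqref{eq:w} and so equals $w$. Thus $\Psi(v^n)\rightharpoonup\Psi(v)$ in $L^2(0,T;V_0)$, and by compactness $\Psi(v^n)\to\Psi(v)$ in $\K$. Schauder's theorem now gives some $v\in\K$ with $\Psi(v)=v$, that is,
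\begin{equation}\label{eq:fixed}
\Gamma^*\sigma(\Gamma v)=a.
\end{equation}

\medskip\noindent{\bf Step 4: The fixed point is a solution.}
Differentiating \eqref{eq:fixed} three times and comparing with \eqref{eq:a3}, we find $\A_b(\partial_t^3v-w)=0$. Hence $\partial_t^3v=w$. At $t=0$, \eqref{eq:fixed} and \eqref{eq:compat} give $\Gamma^*\sigma(\Gamma v(0))=\Gamma^*\sigma(\Gamma v_0)$. Integrating \eqref{eq:coercive} along the segment in $\U$ from $\Gamma v(0)$ to $\Gamma v_0$, we obtain
\begin{equation}\label{eq:initial}
0=\big(\sigma(\Gamma v_0)-\sigma(\Gamma v(0)),\Gamma(v_0-v(0))\big)\ge c\|\Gamma(v_0-v(0))\|^2.
\end{equation}
So $v(0)=v_0$ and $b(0)=b_0$. Next we compare the first and second derivatives of \eqref{eq:fixed} at $t=0$ with \eqref{eq:compat}. This gives $\A_{b_0}(\dot v(0)-v_1)=0$, so $\dot v(0)=v_1$, and then $\A_{b_0}(\ddot v(0)-v_2)=0$, so $\ddot v(0)=v_2$. Therefore $a=g-\ddot v$, and \eqref{eq:fixed} is \eqref{eq:v}.

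\medskip\noindent{\bf Step 5: Regularity and the bound \eqref{eq:bound}.}
We have $b\in C([0,T];Z_2)$ by \eqref{eq:comp}. Differentiation of \eqref{eq:v} gives
\begin{gather*}
\A_b\dot v=\dot g-w,\qquad\A_b\ddot v=\ddot g-\dot w-\Gamma^*D^2\sigma(X)[\dot X,\dot X],\\
\A_b\partial_jv=\partial_j(g-\ddot v),\qquad j<d.
\end{gather*}
We apply Lemma~\ref{lem:elliptic} to these equations in this order, using $V_1\hookrightarrow H^2$ for the last one. It shows that
\[
\dot v\in C([0,T];V_2),\qquad\ddot v\in C([0,T];V_1),\qquad\nabla'v\in C([0,T];V_2),
\]
with norms at most $C\delta$. We already know the same for $v$ in $C([0,T];V_2)$, for $\partial_t^3v=w$ in $C([0,T];V_0)$, and for $\partial_t^4v=\dot w$ in $C([0,T];L^2)$. These six bounds contain \eqref{eq:bound}.

It remains to show that $v\in C([0,T];H^4)$, for which $h$ may be fixed. The matrix $J(h\nabla_hv)$ is invertible by Corollary~\ref{cor:coercive}, so the differential equation can be written as
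\[
\partial_d^2v=\Phi_1(h\nabla_hv)\nabla'\nabla v+\Phi_2(h\nabla_hv)(\ddot v-g)
\]
with smooth $\Phi_1,\Phi_2$. Here $\nabla v,\nabla'\nabla v\in C([0,T];Z_2)$ and $\ddot v-g\in C([0,T];H^2)$. Lemma~\ref{lem:prod} gives $\nabla^2v\in C([0,T];Z_2)$, and hence $\nabla v,\nabla'\nabla v\in C([0,T];H^2)$. Products and smooth compositions are continuous in $H^2(\Omega)$ for $d\le3$. So the same formula now gives $\partial_d^2v\in C([0,T];H^2)$, as required.

\medskip\noindent{\bf Step 6: Uniqueness.}
Let $v+\omega$ be another solution in $C^4([0,T];L^2)\cap C([0,T];H^4)$. By interpolation this space is contained in $H^1(0,T;H^3)$, see \cite[Chapter~1, Theorem~2.3]{LM}. Let $t_0$ be maximal with $\omega=\dot\omega=0$ on $[0,t_0]$, and suppose that $t_0<T$. On some interval $[t_0,t_1]$ we have $\|\Gamma\omega\|_{Z_2}\le\rho_0$. There
\[
\ddot\omega+\A_{\bar b}\,\omega=0,\qquad\bar b=\int_0^1D\sigma(\Gamma v+s\Gamma\omega)\,ds,
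\]
where $\bar b$ is coercive by \eqref{eq:coercive} and $\partial_t\bar b\in L^2(t_0,t_1;L^\infty)$. Testing with $\dot\omega$ gives
\[
\frac d{dt}\big(\|\dot\omega\|^2+(\bar b\,\Gamma\omega,\Gamma\omega)\big)=(\partial_t\bar b\,\Gamma\omega,\Gamma\omega).
\]
By Gronwall's inequality $\omega=0$ on $[t_0,t_1]$, a contradiction. This proves Theorem~\ref{thm:main}.\qed

\appendix
\section{The Size of the Neighborhood of the Identity}\label{app}

The bound $|\nabla_hu_{0,h}|\le r$ was used only in \eqref{eq:initial}. Suppose instead that $|\nabla_hu_{0,h}|\le r_1$, where $r_1>r$ is any radius such that $W$ is smooth on $\overline{B_{r_1}(I)}$.

\medskip\noindent{\bf For $d=2$ the theorem remains true.}
The derivative $D^3\sigma$ is uniformly bounded on $\{|hSX|\le r_1\}$, so $|D\sigma(X)-Q|\le C(|X|+|X|^2)$ there. Let $Y=\Gamma(v_0-v(0))$. Then $\|Y\|_{Z_1}\le C\delta$ and $|\Gamma v(0)|\le C\delta$. By Ladyzhenskaya's inequality $\|Y\|_{L^4}^2\le C\|Y\|\,\|Y\|_{Z_1}$, the inner product in \eqref{eq:initial} is at least
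\[
c\|Y\|^2-C\int_\Omega(\delta+|Y|+|Y|^2)|Y|^2\,dx\ge(c-C\delta)\|Y\|^2.
\]
Hence \eqref{eq:initial} still holds for small $\delta$.

\medskip\noindent{\bf For $d=3$ it can fail.}
Let $\beta\in C_0^\infty(\R^3)$ be radial and nonnegative with $\beta(0)>0$, and let $\psi$ be the decaying solution of $\Delta\psi=\beta$. We take $\beta$ so small that $|\nabla^2\psi|\le\frac14$. The Hessian of $\psi$ vanishes nowhere: its trace at $0$ is positive, and at $y\ne0$ it has the eigenvalue $\psi'(|y|)/|y|>0$. So there is a smooth function $\zeta$, vanishing near $0$, which equals $1$ in a neighborhood of the values of $|\nabla^2\psi|^2$ on $\operatorname{supp}\beta$. The density
\[
W(F)=|E|^2-\zeta(|E|^2)(\tr E)^2,\qquad E=\sqrt{F^TF}-I,
\]
satisfies our assumptions and is smooth on $B_1(I)$. At $F=I+\nabla^2\psi$ we have $E=\nabla^2\psi$, and the derivatives of $|E|^2$ and $\tr E$ with respect to $F$ are $2E$ and $I$. Thus $DW(F)=2(\nabla^2\psi-\Delta\psi\,I)$ everywhere, and this field is divergence free. Consequently $p_\lambda(y)=\lambda(\nabla\psi)(y/\lambda)$ is an equilibrium displacement in $\R^3$ for every $\lambda>0$. For $|y|\ge C\lambda$ it is a fixed multiple of $\lambda^3y/|y|^3$.

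Fix $h$ and a cut-off function $\chi\in C_0^\infty((-L,L)^2\times(-\frac h2,\frac h2))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put
\[
u_{0,h}(x)=(\chi p_\lambda)(x',hx_3),\qquad u_{1,h}=0,\qquad f_h=-h^{-3-\theta}\Div_hD\tW(\nabla_hu_{0,h}).
\]
Then $u_{2,h}=u_{3,h}=u_{4,h}=0$, and the compatibility conditions hold. As $\lambda\to0$, we have $|\nabla_hu_{0,h}|\le\frac12$, $\|f_h\|_{H^2}=O(\lambda^3)$, and $\|u_{0,h}\|_{H^2}=O(\lambda^{1/2})$, whereas $\|\partial_1^2\eps_h(u_{0,h})\|$ grows like $\lambda^{-1/2}$. For any $M$ and $\theta$ we can therefore choose $\lambda=\lambda(h)$ such that \eqref{eq:hyp1} and \eqref{eq:hyp2} hold and $\|\partial_1^2\eps_h(u_{0,h})\|\ge1$. Then \eqref{eq:bound} fails at $t=0$ for small $h$.

\end{document}
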